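# Randomness Comes Faster than Linear in Brownian SYK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long the Brownian $p$-SYK model of $N$ Majorana fermions takes to form a unitary $k$-design. Guo, Sasieta and Swingle found a time linear in $k$, with slope proportional to $1/p$, using the trace distance between moment superoperators. We prove that in relative error, which controls every experiment with $k$ uses of the evolution, designs form much sooner. With $K=\binom Np$ couplings, a time $O(N^2/Jp)$ suffices for all orders up to $K^c$, where $c>0$ is an absolute constant. For unrestricted $k$, the slope is exponentially small in $p$, up to polynomial factors in $N$. An entropy bound shows that the order reached in polynomial time is $K^{\Theta(1)}$. For $p\propto N$ the time to design is $\Theta(N/J)$ up to exponentially large $k$. The proofs show that the lowest energy of the replica Hamiltonian grows with the size of the representation. For $\log N\ll p\ll N$ we also prove the trace-distance prediction with its sharp constant, and find that its growth comes from the degeneracy of the ground space.

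## 1 Introduction

A chaotic time evolution is often modeled by a Haar random unitary. Unitary designs measure how good this model is: a $k$-design reproduces the Haar statistics of experiments that use the evolution $k$ times. For circuits of two-qubit gates, the time needed is now well understood. After the polynomial bound of [5] and the nearly linear bound of [6], Baer and Haah proved a spectral gap independent of $k$ [7], and Dong and Fan computed it exactly [8]. Li then obtained matching bounds on the design time, which are linear in $k$ over an exponential range [9].

Brownian Hamiltonians are usually expected to behave in the same way. A rigorous bound polynomial in $k$ was given for two-body spin models in [4], and linear growth was derived at large $N$ in [2] (see also [3]). Guo, Sasieta and Swingle [1] studied the dependence on the locality $p$. They found that it enters the slope only through the gap $\Delta=2Jp/N$, and concluded that even very non-local systems generate randomness slowly.

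In this paper we prove that the dependence on locality is far stronger. Informally:

*In polynomial time, Brownian SYK forms designs whose order is a power of its number of couplings.*

### Time to design beyond the spectral gap

The model has $N$ Majorana fermions, with $N$ even and $\{\psi_i,\psi_j\}=2\delta_{ij}$. In the normalization of [1],

$$H(t)=i^{p/2}\sum_{|I|=p}J_I(t)\,\psi_I,\qquad \mathbb E[J_I(t)J_{I'}(0)]=\frac JK\,\delta_{II'}\delta(t),\qquad K=\binom Np. \tag{1.1}$$

We take $4\le p\le N/2$ with $p$ divisible by $4$. The evolution $U(t)$ then explores $G=\mathrm{SU}(D)\times \mathrm{SU}(D)$, where $D=2^{N/2-1}$ is the dimension of a parity sector. (For $p\equiv2$ mod $4$ it stays in a proper subgroup, since strings of weight $2$ mod $4$ close under commutators.)

We call $U(t)$ a *$k$-design with relative error $\varepsilon$* if

$$|\mathbb E f(U(t))-\mathbb E_{\rm Haar}f|\le\varepsilon\,\mathbb E_{\rm Haar}f$$

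for every non-negative function $f$ on $G$ that is a polynomial of total degree at most $2k$ in the entries of $U$ and $U^*$. This covers all outcome probabilities of adaptive experiments with $k$ queries to $U$ or $U^\dagger$, and it implies the diamond-norm definition. Let $t_k$ be the time after which it holds, for a given $0<\varepsilon\le 1/2$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

Our main result is the pair of bounds

$$t_k\le C\,\frac N{Jp}\left(N+\log\varepsilon^{-1}\right)\qquad\text{for }2k\le K^c, \tag{1.2}$$

$$t_k\le \frac CJ\left(\frac Np\right)^5\left(N+\frac{Nk}{R(2k)}+\log\varepsilon^{-1}\right)\qquad\text{for all }k, \tag{1.3}$$

where

$$R(n)=\left(2+\frac N{p+\log n}\right)^{cp}.$$

The factor $R(2k)$ is always at least $2^{cp}$, and it is at least a fixed power of $K$ when $\log k\le\sqrt{Np}$. For comparison, even granting the gap $\Delta$ for all $k$, the standard conversion [5] gives only $t_k=O(kN^2/Jp)$. Equation (1.2) removes the factor $k$ for every allowed $p$, including $p=4$.

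Conversely, we prove that a design of order $k\le\sqrt D$ at time $t$ requires

$$kN\le CK(1+Jt)^2\log(2+Jt),\qquad Jt\ge (N-2)\log 2. \tag{1.4}$$

Hence, for any fixed $a\geq3$, the largest order $k\le \sqrt D$ reached at $Jt=N^a$ is $K^{\Theta(1)}$. For $p\propto N$ and fixed $\varepsilon$, we get $t_k=\Theta(N/J)$ from $k=1$ up to $k$ exponential in $N$.

Fast mixing was previously known when the noise drives every direction of the group equally. Méliot proved that Brownian motion on $\mathrm{SU}(d)$, which is the random matrix model of [1] up to a phase, mixes in total variation at $Jt\sim2\log d$ [10]. There the generator is a scalar on each irreducible representation. The generator of (1.1) is not, and it typically drives an exponentially small fraction of the directions.

### Relative error vs trace distance

The criterion of [1] is $Z_k(t)-Z_k(\infty)<\varepsilon$, where $Z_k(t)=\mathbb E|\mathrm{Tr}\,U(t)|^{2k}$. Let $t_k^{\rm tr}$ be the corresponding time. For fixed $\varepsilon$, $\log N\ll p\ll N$ and $N\le k<D$, we prove

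$$t_k^{\rm tr}=(1+o(1))\,\frac N{2Jp}\,k\log k. \tag{1.5}$$

This is the leading term predicted in [1]. It is compatible with (1.2) because $Z_k(\infty)=2^kk!$, so the trace criterion asks for relative accuracy $\varepsilon/(2^kk!)$ on this observable.

Section 2 reduces the time to design to two energy bounds. Section 3 proves the first by a monogamy inequality between replicas. Section 4 proves the second by studying small rotations. Section 5 derives (1.4), (1.5) and a consequence for complexity. Two appendices contain the remaining estimates.

## 2 Generalities: from energies to designs

Let $\mathcal P$ be the set of Hermitian Majorana strings of even weight other than $0$ and $N$, each with a fixed sign. These form an orthogonal basis of the Lie algebra of $G$. In a unitary representation $\pi$, define $X_P$ by $\pi(e^{i\theta P})=e^{i\theta X_P}$, and write $X_I=X_{\psi_I}$. Averaging over the noise as in [1,2] gives

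$$\mathbb E\,\pi(U(t))=e^{-tJL_p/2},\qquad L_r\equiv\mathbb E_{|I|=r}X_I^2 .$$

For irreducible $\pi$, let $E(\pi)$ be the lowest eigenvalue of $JL_p/2$.

### 2.1 The size of a representation

The *size* $n$ of an irreducible representation $\pi$ is the smallest total number of forward and backward replicas whose tensor product contains it. Then

$$\|X_P\|=n\qquad\text{for all }P\in\mathcal P. \tag{2.1}$$

The upper bound is immediate. For the lower bound, normalize the highest weights $\mu^\pm$ of the two factors by $\mu^\pm_{D/2}=0$. The representation occurs in a mixed tensor product of $\sum_{i,\pm}|\mu_i^\pm|$ replicas, so this sum is at least $n$. In each parity sector $P$ is a traceless involution, hence conjugate to $\mathrm{diag}(1,\dots,1,-1,\dots,-1)$. On the highest weight vector, the corresponding generator has eigenvalue $\sum_{i,\pm}|\mu_i^\pm|$.

We will prove that every irreducible representation of size $n\ge1$ satisfies

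$$E(\pi)\ge cJ\,\frac pN\,n\qquad\text{if }n\le K^c, \tag{2.2}$$

$$E(\pi)\ge cJ\left(\frac pN\right)^5\min\{n,R(n)\}\qquad\text{for all }n. \tag{2.3}$$

A representation-dependent gap also plays a role in Li's analysis of brickwork circuits [9]. Our proofs do not use that result or any other known gap bound.

### 2.2 Time to design

We use the Fourier method of Diaconis and Shahshahani [16]. A polynomial $f$ of degree at most $2k$ has an expansion

$$f(U)=\sum_\pi \dim\pi\;\mathrm{Tr}\big(\hat f(\pi)\pi(U)\big),\qquad \hat f(\pi)=\mathbb E_{\rm Haar}[f\,\pi^\dagger],$$

over representations of size at most $2k$. If $f\ge0$, then $\|\hat f(\pi)\|\le\mathbb E_{\rm Haar}f$. The dimensions of the representations of size $n$ sum to at most $(n+1)2^{Nn/2}$, so their squares sum to at most $2^{(N+2)n}$. Writing $E_n$ for the least energy at size $n$, we obtain

$$|\mathbb Ef(U(t))-\mathbb E_{\rm Haar}f|\le \mathbb E_{\rm Haar}f\;\sum_{n=1}^{2k}2^{(N+2)n}e^{-tE_n}. \tag{2.4}$$

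The sum is at most $\varepsilon$ once $tE_n\ge n(N+3)\log2+\log\varepsilon^{-1}$ for all $n\le2k$. Since $R$ is decreasing, (2.2) and (2.3) imply (1.2) and (1.3).

## 3 Small representations: monogamy between replicas

Realize $\pi$ on $n$ replicas, with signs $\epsilon_a=+1$ for forward and $\epsilon_a=-1$ for backward ones. Replica $a$ carries the Majoranas $\psi_i$ or $\psi_i^*$. Multiplying them by the parity operators of replicas $1,\dots,a-1$ gives mutually anticommuting Majoranas $\chi_i^a$ and leaves even strings unchanged. When $|I|$ is divisible by $4$, we have $X_I=\sum_a\epsilon_a\chi^a_I$.

For a set $T$ of replicas of even cardinality, define

$$\sigma_i^T=i^{|T|/2}\prod_{a\in T}\chi_i^a,\qquad \sigma_I^T=\prod_{i\in I}\sigma_i^T,\qquad s^T=\frac1N\sum_i\sigma_i^T .$$

The $\sigma^T_I$ are Hermitian involutions, and

$$\sigma_I^T\sigma_{I'}^{T'}=(-1)^{|I\cap I'||T\cap T'|}\,\sigma_{I'}^{T'}\sigma_I^T. \tag{3.1}$$

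The average of $\sigma_I^T$ over $|I|=r$ is a normalized Krawtchouk polynomial in $s^T$, which we denote by $\kappa_r^T=\kappa_r(s^T)$. For $r$ divisible by $4$ we have $\sigma_I^T=\prod_{a\in T}\chi_I^a$, and therefore

$$L_r=\sum_a\Big(1+\sum_{b\ne a}\epsilon_a\epsilon_b\,\kappa_r^{ab}\Big). \tag{3.2}$$

Suppose $a$ and $b$ have opposite orientations. The condition $|s^{ab}|=1$ involves only these two replicas, and it forces $\chi_I^a=\chi_I^b$ for all $|I|=p$. Strings of weight $p$ generate $G$ (section 4.1), so the pair is then in an invariant state. This subspace is thus a multiple of the representation on the other $n-2$ replicas, and by minimality of $n$ it is orthogonal to $\pi$. In other words,

$$\text{states in $\pi$ are supported on }|s^{ab}|\le1-2/N\ \text{ whenever }\epsilon_a\ne\epsilon_b. \tag{3.3}$$

No replica has a perfect partner. We now show that many imperfect partners cannot make up for this.

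### 3.1 The monogamy inequality

Let $\mathcal T$ be a family of sets of replicas, each of even cardinality. Suppose there is a real symmetric matrix $h$ indexed by $\mathcal T$ such that:

1. $h$ dominates the all-ones matrix in the positive semidefinite order;
2. $h_{TT}=\vartheta$ for all $T$;
3. $h_{TT'}=0$ when $T\ne T'$ and $|T\cap T'|$ is even.

We claim that, for $q\ge4$ divisible by $4$ and $N\ge320q$,

$$\sum_{T\in\mathcal T}\kappa_q^T\le\vartheta+|\mathcal T|^2\left(\frac{320q}N\right)^{q/4}. \tag{3.4}$$

The matrix $h$ is a certificate for the Lovász theta function, a tool applied to Majorana strings in [11,12]. We combine it with a second certificate on the site indices.

Choose $q$ disjoint blocks of $M=\lfloor N/q\rfloor$ sites, and consider the sets $I$ with one site in each block. Put $\rho=M^{-1/2}$. Produce $I'$ from $I$ by keeping each site with probability $\rho$, and otherwise moving it to a uniformly random different site of its block. Let $A$ be the transition matrix conditioned on $j=|I\cap I'|$ being odd. This event has probability $z=\frac12(1-(1-2\rho)^q)\ge\rho$.

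If $S$ is the simple random walk on the complete graph with $M$ vertices, then

$$A=\frac{(\rho+(1-\rho)S)^{\otimes q}-(-\rho+(1-\rho)S)^{\otimes q}}{2z}.$$

The eigenvalues of $S$ are $1$ and $-1/(M-1)$. On tensors with $\ell$ non-constant factors, $A$ therefore has eigenvalue

$$\frac1{2z}\left(\frac\rho{1+\rho}\right)^\ell\left[1-(-1)^\ell(1+2\rho)^\ell(1-2\rho)^{q-\ell}\right].$$

This equals $1$ for $\ell=0$. It can be negative only for even $\ell>q/2$, that is, for $\ell\ge q/2+2$. Hence $A+\delta$ dominates the projector $\Pi_0$ onto constants, where $\delta=(2\rho)^{q/2+1}$.

It follows that $(A+\delta)\otimes h$ dominates the tensor product of $\Pi_0$ with the all-ones matrix. Pair both with the Gram matrix of the vectors $\sigma_I^Tv$, for a unit vector $v$, and write $\langle\cdot\rangle$ for expectation values in $v$. Using $|h_{TT'}|\le\vartheta$,

$$\Big\|\mathbb E_I\sum_T\sigma_I^Tv\Big\|^2\le\sum_{T,T'}h_{TT'}\,\mathbb E_{(I,I')\sim A}\,\mathrm{Re}\langle\sigma_I^T\sigma_{I'}^{T'}\rangle+\delta\vartheta|\mathcal T|^2 .$$

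Every term with $T\neq T'$ vanishes, because either $h_{TT'}=0$ or the two operators anticommute by (3.1). The diagonal terms are strings on $2(q-j)$ sites. Now average over a random placement of the blocks. With $\alpha=\sum_T\langle\kappa_q^T\rangle$, Jensen's inequality gives

$$\alpha^2\le\vartheta\Big(\sum_T\langle g(s^T)\rangle+\delta|\mathcal T|^2\Big),\qquad g=\mathbb E\big[\kappa_{2(q-j)}\,\big|\,j\text{ odd}\big]. \tag{3.5}$$

The conditional probability of $j>q/2$ is at most $2^q\rho^{q/2+1}/z\le(4\rho)^{q/2}$. For the other values of $j$ we use the following comparison, proved in appendix A. For even $q\le r\le N/32$,

$$|\kappa_r(s)|\le\lambda\,\kappa_q(s)+2(32r/N)^{q/3}\qquad\text{whenever } |s|^{r-q}\le\lambda\le1. \tag{3.6}$$

Taking $\lambda=1$, we find $g+\delta\le\kappa_q+5(64q/N)^{q/4}$. So

$$\alpha^2\le\vartheta\big(\alpha+|\mathcal T|^2(320q/N)^{q/4}\big).$$

If $\alpha>\vartheta$, dividing by $\alpha$ yields (3.4). Otherwise there is nothing to prove.

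We need two families.

*Pairs containing a fixed replica.* Distinct members intersect in one element. The all-ones matrix is therefore a certificate, with $\vartheta=1$.

*All sets of four replicas.* Let $(\Lambda_i)_{TT'}=\binom{|T\cap T'|}{i}$. Its quadratic form is $\sum_{|B|=i}x(B)^2$, where $x(B)=\sum_{T\supseteq B}x_T$. Since $(4-i)x(B)=\sum_{a\notin B}x(B\cup \{a\})$, Cauchy–Schwarz gives $16\Lambda_0\le n\Lambda_1$ and $4\Lambda_2\le3n\Lambda_3$. Thus

$$h=n\Lambda_1-2n\Lambda_2+2n^2\Lambda_3\ge\Lambda_0 .$$

This matrix vanishes at intersections of size $0$ and $2$, and it has $\vartheta\le8n^2$.

### 3.2 Energy proportional to size

Suppose that $|\kappa_r(s)|\le\lambda\kappa_q(s)+\eta$ for all allowed values $|s|<1$, with $0\le\lambda\le1$. Then every unit vector in $\pi$ satisfies

$$\epsilon_a\epsilon_b\langle\kappa_r^{ab}\rangle\ge-\lambda\langle\kappa_q^{ab}\rangle-\eta .$$

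For opposite orientations this follows from (3.3). For equal orientations, the remaining values $s=\pm1$ give $\kappa_r=+1$ and also satisfy the inequality. Inserting this in (3.2) and applying (3.4) to each $a$, we get on $\pi$

$$L_r\ge n\left[1-\lambda-n\eta-n^2(320q/N)^{q/4}\right]. \tag{3.7}$$

Appendix A provides absolute constants $p_0$ and $c_0$ with the following property. For every multiple $r$ of $4$ with $p_0\le r\le N/2$, there is a $q$ allowed in (3.4) such that, with $\eta=(r/N)^{c_0r}$,

$$(320q/N)^{q/4}\le\eta,\qquad |\kappa_r|\le\kappa_q+\eta,\qquad |\kappa_r(s)|\le\Big(1-\frac{c_0r}N\Big)\kappa_q(s)+\eta\ \text{ for }|s|<1. \tag{3.8}$$

Define $n_*(r)=\eta^{-1/10}=(N/r)^{c_0r/10}$. For $n\le n_*(r)$, the errors in (3.7) total at most $2\eta^{4/5}$. This is below $c_0r/2N$ if $p_0$ is large enough. Applying (3.4) also to sets of four replicas, we conclude that

$$L_r\ge \frac{c_0 r}{2N}\,n,\qquad \sum_{|T|=4}|\kappa_r^T|\le10n^2\qquad\text{for }n\le n_*(r). \tag{3.9}$$

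Since $K\le(N/p)^{3p}$, the case $r=p$ proves (2.2) for $p\ge p_0$. The finitely many smaller values of $p$ are treated in appendix B.

## 4 Large representations: from $p$-local to non-local rotations

For larger $n$ the errors in (3.7) overwhelm the main term at $r=p$. We therefore pass to longer strings, which the dynamics generates through commutators. Define

$$F_w(\theta)=\mathbb E_{|P|=w}\,(1-\cos\theta X_P).$$

Twice its expectation value in $v$ is the mean of $\|(e^{i\theta X_P}-1)v\|^2$. We will repeatedly use that $\|(\pi(U)-1)v\|$ is subadditive under products of group elements.

### 4.1 The cost of a small rotation

If $P=iP_1P_2$ for anticommuting Hermitian strings $P_1,P_2$, and $0\le\theta\le\pi/4$, then

$$e^{i\theta P}=e^{-iaP_1}e^{-ibP_2}e^{ibP_1}e^{iaP_2},\qquad\tan2a=\sin2b=\sqrt{\sin2\theta}. \tag{4.1}$$

Such four-pulse identities, and their recursive use, are due to Clinton, Bausch and Cubitt [13]. To check (4.1), use the quaternion units $\mathbf i=iP_1$, $\mathbf j=iP_2$, $\mathbf k=iP$. The components of $e^{a\mathbf i}e^{\theta\mathbf k}e^{-a\mathbf j}=e^{-b\mathbf j}e^{b\mathbf i}$ reduce to

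$$(\cos\theta+\sin\theta)\cos2a=1,\quad(\cos\theta+\sin\theta)\sin2a=\sin2b,\quad\cos\theta-\sin\theta=\cos2b,$$

and all three hold. The angles satisfy $0\le a,b\le\min\{\pi/4,2\sqrt\theta\}$. Negative angles are handled by changing the sign of $P$.

We apply (4.1) recursively to a string of weight $w\neq p$, according to three rules.

* If $w>p$, split its sites into two odd sets whose sizes differ by at most $2$, and add the same outside site to both. The new weights $w'$ obey $w'-4\le(w-4)/2$.
* If $w<p$ and $w\equiv2$ mod $4$, split its sites equally and add the same $p-w/2$ outside sites to both halves. Both new strings have weight $p$.
* If $w<p$ and $w\equiv0$ mod $4$, take $P_1$ of weight $p$ containing exactly $w-1$ sites of $P$. Then $P_2$ has weight $p-w+2$, and the previous rule applies to it.

Let $m=\max\{1,w/p\}$. The first rule terminates within $\lceil\log_22m\rceil$ levels, so the total depth is at most $\log_2 16m$. Thus $e^{i\theta P}$ is exactly a product of at most $256m^2$ rotations by strings of weight $p$, with angles at most $4|\theta|^{1/(16m)}$. In particular, these strings generate $G$.

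A rotation by an angle $\phi$ moves $v$ by at most $|\phi|\,\|X_Iv\|$. Under a random permutation of the sites, each string in the product is uniformly distributed. Subadditivity and Cauchy–Schwarz then give

$$F_w(\theta)\le Cm^4|\theta|^{1/(8m)}L_p,\qquad|\theta|\le\pi/4. \tag{4.2}$$

A lower bound on $F_w$ at a very small angle therefore forces a large energy.

### 4.2 Intermediate sizes

Let $r$ be a multiple of $4$ with $\max\{p,p_0\}\le r\le N/2$, and let $n\le n_*(r)$. For $|I|=r$, the operator $X=X_I$ is a sum of $n$ commuting involutions. Their fourth elementary symmetric polynomial $e_4$ satisfies

$$24e_4=X^4-(6n-8)X^2+3n(n-2),$$

so $X^4\le24e_4+6nX^2$. Combining this with $1-\cos x\ge x^2/2-x^4/24$ and (3.9), we find for $n\theta^2\le1$ that

$$F_r(\theta)\ge\frac{\theta^2}4L_r-\theta^4\,\mathbb E_I e_4\ge\frac{c_0r}{8N}\,n\theta^2-10\,n^2\theta^4 .$$

At $n\theta^2=c_0r/160N$ the right side is $c(r/N)^2$. Equation (4.2), with $m=r/p$ and $\theta\le n^{-1/2}$, now yields

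$$L_p\ge c\,(p/N)^4\,n^{p/(16r)}. \tag{4.3}$$

### 4.3 Arbitrary sizes

Let $F$ be the average of $1-\cos\phi X_Q$ over all $Q\in\mathcal P$ and uniform $|\phi|\le\theta$. Equivalently,

$$F=\mathbb E_Q\,u(\theta X_Q),\qquad u(x)=1-\frac{\sin x}x ,$$

and $u(x)$ is within constant factors of $\min\{1,x^2\}$. We show that $F\ge c$ on $\pi$ for some $\theta\le\min\{\pi/4,Cn^{-1/4}\}$. This is a restricted spectral gap in the spirit of [15], with constants independent of the dimension. The use of $\mathfrak{su}(2)$ triples of strings follows [14,7].

The Casimir $\mathsf C=\mathbb E_{P\in\mathcal P}X_P^2$ is a scalar on $\pi$. Fix $P$. At least half of the strings in $\mathcal P$ anticommute with it, and they come in pairs $Q$, $Q'\propto QP$. Each pair satisfies $X_Q^2+X_{Q'}^2\ge\pm2X_P$. By (2.1), $\mathsf C\ge n/2$.

Next, apply (4.1) to $e^{i\xi P}$ with $|\xi|\le\theta^2/4$, using a random such pair. All four angles are at most $\theta$, so $\|(e^{i\xi X_P}-1)v\|^2\le C\langle v,Fv\rangle$ for every $v$. Averaging over $\xi$ gives

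$$F\ge c_1\min\{1,\theta^4X_P^2\}\qquad\text{for every }P\in\mathcal P,$$

with an absolute constant $c_1>0$. Evaluate this on $X_Pv$, for a unit vector $v$, and average over $P$. Since $x^2\min\{1,\theta^4x^2\}\ge x^2-\theta^{-4}$,

$$\mathbb E_P\langle X_Pv,FX_Pv\rangle\ge c_1(\mathsf C-\theta^{-4}). \tag{4.4}$$

To bound the left side from above, let $V=e^{i\phi X_Q}$ and write

$$(V-1)X_Pv=X_P(V-1)v+(VX_PV^\dagger-X_P)Vv .$$

Averaged over $P$, the first term has squared norm $\mathsf C\|(V-1)v\|^2$. The operator in the second term vanishes if $P$ commutes with $Q$. Otherwise it equals $(\cos2\phi-1)X_P\pm\sin2\phi\,X_{P'}$, where $P'\propto QP$. The second term thus has mean squared norm at most $8\phi^2\mathsf C$. Averaging over $Q$ and $\phi$,

$$\mathbb E_P\langle X_Pv,FX_Pv\rangle\le\mathsf C\left(2\langle v,Fv\rangle+8\theta^2\right). \tag{4.5}$$

Take $\theta=(4/n)^{1/4}$, so that $\theta^{-4}\le\mathsf C/2$. Once $n$ exceeds an absolute constant, (4.4) and (4.5) give $F\ge c_1/8$. For bounded $n$ take $\theta=1/(2n)$ instead, which gives $F\ge c\theta^2\mathsf C\ge c$.

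Finally, $F$ is an average of operators $F_w(\phi)$, to which (4.2) applies with $m\le N/p$. Hence, for every $n\ge1$,

$$L_p\ge c\,(p/N)^4\,n^{p/(32N)}. \tag{4.6}$$

### 4.4 The energy bound for all sizes

We can now prove (2.3). If $p<p_0$, then $R(n)\le CN/p$ for small enough $c$, and (4.6) suffices. Otherwise, consider the values $r=p,2p,4p,\dots$ not exceeding $N/2$, and take the first with $n\le n_*(r)$.

If this is $r=p$, we use (3.9).

If $r>p$, then $n>n_*(r/2)=(2N/r)^{c_0r/20}$. This implies both $r\le C\log n$ and

$$n^{p/(16r)}\ge(2N/r)^{c_0p/320}.$$

Since $2N/r\ge\max\{4,cN/\log n\}$, the right side is at least $R(n)$ when the constant in $R$ is small enough. We then use (4.3).

If no such $r$ exists, the last value in the sequence exceeds $N/4$, so $n>2^{c_0N/40}$. The base of $R(n)$ is then bounded, while $n^{p/(32N)}\ge2^{c_0p/1280}$. We then use (4.6).

## 5 Limits on the generation of randomness

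### 5.1 Lower bounds on the time to design

For the second inequality in (1.4), take $f=|\mathrm{Tr}\,U|^2$. Its Haar average is $2$, whereas $\mathbb Ef\ge|\mathbb E\,\mathrm{Tr}\,U(t)|^2=2^Ne^{-Jt}$.

For the first, we show that a limited amount of information about the noise nearly determines the state. Divide the evolution into $m=\lceil100(1+Jt)^2\rceil$ equal steps and put $x=Jt/m$. Let $U$ be the evolution over one step. Write the integrated couplings in that step, including the sign $i^{p/2}$, as $\sqrt{x/K}\,\xi_I$ with standard Gaussians $\xi_I$.

We have $\mathbb EU=e^{-x/2}$, and Gaussian integration by parts gives $\mathbb E[\xi_IU]=-i\sqrt{x/K}\,e^{-x/2}\psi_I$. In the norm $\|O\|_*^2=\mathbb E\,\mathrm{Tr}(O^\dagger O)/2D$, the projection of $U$ onto affine functions of the $\xi_I$ is therefore

$$V=e^{-x/2}\Big(1-i\sqrt{x/K}\sum_I\xi_I\psi_I\Big),\qquad\|U-V\|_*^2=1-e^{-x}(1+x)\le \frac{x^2}2 .$$

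Round each $\xi_I$ to the nearest multiple of $m^{-1/2}$. This changes $V$ by at most $\sqrt{x/m}$ in norm. Let $Y$ be the list of rounded values from all steps. Its entropy is at most $CmK\log m$.

The conditional mean $W=\mathbb E[U|Y]$ is the best approximation of $U$ given $Y$, so

$$1-\|W\|_*^2=\|U-W\|_*^2\le x^2+2x/m .$$

Conjugation by any $\psi_i$ only flips signs of couplings, so $\mathbb E\,W^\dagger W$ is a scalar. Fix a state $|0\rangle$ of even parity and let $\varphi=\mathbb E[U(t)|Y]\,|0\rangle$. By independence of the steps,

$$\mathbb E\|\varphi\|^2\ge(1-x^2-2x/m)^m\ge0.99 .$$

The density matrix of $U(t)|0\rangle$ conditioned on $Y$ dominates $|\varphi\rangle\langle\varphi|$. Its mean entropy is thus at most $\log2+0.01\log D$. By subadditivity and the entropy bound for mixtures, the average state of $k$ copies has entropy at most

$$CmK\log m+k(\log2+0.01\log D).$$

For a design, this state is within trace distance $1/2$ of the maximally mixed state on the symmetric subspace. For $k\le\sqrt D$ that subspace has dimension at least $D^{k/2}$. The Fannes–Audenaert inequality then bounds the entropy below by $\frac k4\log D-\log2$.

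Comparing the two bounds proves the first inequality of (1.4) for $D\ge32$. Smaller $D$ is absorbed into $C$. The same argument applies to diamond-norm designs.

### 5.2 The trace distance

Assume $\log N\ll p\ll N$ and $N\le k<D$. For such $k$, the $k$-th moments of $G$ agree with those of the block-diagonal Haar ensemble of [1], and $Z_k(\infty)=2^kk!$.

The lower bound in (1.5) uses the excitations identified in [1]. Put $k-1$ replica pairs in an invariant state, and the last pair in a state with $s=1-2/N$. This gives at least $2^{k-1}(k-1)!$ independent states of energy $\Delta=2Jp/N$. Hence $\Delta\, t_k^{\rm tr}\ge(1-o(1))k\log k$.

For the upper bound, choose $q$ divisible by $4$ with $\log N\ll q\ll p$. Use (3.6) and (3.7) with $r=p$ and $\lambda=(1-2/N)^{p-q}$. For $n\le N^{10}$ the errors are smaller than any inverse power of $N$, and so

$$E_n\ge(1-o(1))\,n\Delta/2 .$$

For $n>N^{10}$, (2.3) gives $E_n\ge N^4\Delta$.

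Now apply (2.4) to $f=|\mathrm{Tr}\,U|^{2k}$. The term $n=1$ is absent, because $f$ is invariant under the central element $e^{2\pi i/D}$. Fix $\gamma>0$ and set $\Delta t=(1+2\gamma)k\log k$. Since $k\ge N$, for large $N$ each term with $n\le N^{10}$ is at most $e^{-(1+\gamma)(n/2)k\log k}$. Each remaining term is at most $e^{-N^3k\log k}$. The sum over $n\geq2$, multiplied by $2^kk!$, tends to zero. This proves (1.5).

### 5.3 Complexity

The usual counting argument [5,17] turns (1.2) into a complexity bound. For a design of order $k\le\sqrt D$, Markov's inequality shows that $U(t)|0\rangle$ has fidelity at least $1/2$ with a given state with probability at most $2(4/D)^{k/2}$. A fixed finite gate set produces at most $N^{O(g)}$ states with $g$ gates.

With probability tending to one, preparing $U(t)|0\rangle$ to this fidelity therefore takes $\Omega(kN/\log N)$ gates. For $p\propto N$ this is exponential in $N$ already at $Jt=O(N)$, a growth that was argued heuristically in [1].

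## 6 Conclusions

The gap of the replica Hamiltonian fixes the final rate of relaxation, but it does not fix the time to design. High moments are sensitive to large representations, and in Brownian SYK these relax much faster than the gap suggests. As a result, a single polynomial time suffices for all orders up to a power of the number of couplings. The growth found in [1] is correct for the trace distance in the regime of (1.5), but it does not measure what an experiment with $k$ queries can detect.

Several questions remain open. We have not optimized $c$, and the value our proof gives is small. Beyond $k\approx K$, the upper bound (1.3) is essentially linear in $k$, while (1.4) gives only about $\sqrt{k/K}$. For small fixed $p$ the polynomial prefactor in (1.3) outweighs $R$, so our improvement there is (1.2) alone. We also do not prove mixing in total variation in polynomial time for any $p$.

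## Appendix A: Bounds on Krawtchouk polynomials

Given $N$ signs with mean $s$, $\kappa_j(s)$ is the mean product of $j$ distinct ones. Thus $\kappa_j(-s)=(-1)^j\kappa_j(s)$. Multiplying by the sum of the signs gives

$$(N-j)\kappa_{j+1}=Ns\,\kappa_j-j\,\kappa_{j-1},\qquad\kappa_0=1,\quad\kappa_1=s .$$

Let $r\le N/32$ and $\tau=(4r/N)^{1/3}\le1/2$. For $1\le j\le r$,

$$s^2\le\frac{\kappa_j}{\kappa_{j-1}}\le s\quad\text{if }\tau\le s\le1,\qquad\quad|\kappa_j|\le(2\tau)^j\quad\text{if }|s|\le\tau. \tag{A.1}$$

Both statements follow by induction. In the first, the next ratio lies between $(Ns-j/s^2)/(N-j)$ and $(Ns-js)/(N-j)=s$. The lower value is at least $s^2$, because $1-s^4\le4(1-s)$ and $Ns^3\ge4j$. In the second,

$$|\kappa_{j+1}|\le\tfrac43\left[\tau(2\tau)^j+\tfrac14\tau^3(2\tau)^{j-1}\right]\le(2\tau)^{j+1}.$$

For even $q\le r$, (A.1) gives $0<\kappa_r\le|s|^{r-q}\kappa_q$ when $|s|\ge\tau$. Otherwise both $|\kappa_r|$ and $|\kappa_q|$ are at most $(2\tau)^q$. This proves (3.6).

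For $r$ comparable to $N$ we need another estimate. With $w=N(1-|s|)/2$ and $r\le N/2$,

$$|\kappa_r(s)|\le e^{-rw/(16N)}. \tag{A.2}$$

The left side is $|\mathbb E(-1)^{|I\cap W|}|$ for independent random sets of sizes $r$ and $w$. By symmetry, assume $w\le r$. Generate $W$ by drawing $w$ disjoint random pairs and choosing one site from each. The conditional mean vanishes if $I$ splits any pair. Before each of the first $\lceil w/4\rceil$ draws, at least $r/2$ unused sites lie in $I$ and at least $N/4$ lie outside it. Each of these pairs is therefore split with conditional probability at least $r/4N$, which gives (A.2).

To obtain (3.8), take $q=4\lfloor r/1280\rfloor$ and $p_0$ large. Then $q\ge cr$ and $(320q/N)^{q/4}\le(r/N)^{q/4}$.

If $r\le2^{-10}N$, then $32r/N\le(r/N)^{1/2}$, and $|s|^{r-q}\le1-r/2N$ for $|s|\le1-2/N$. So (3.8) follows from (3.6).

If $r>2^{-10}N$, we distinguish two ranges of $w$. For $w\le N/4$, (A.1) applied up to degree $q$ gives

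$$\kappa_q\ge|s|^{2q}\ge e^{-8qw/N}\ge e^{-rw/(32N)},$$

and hence $|\kappa_r|\le e^{-rw/(32N)}\kappa_q$. For $w>N/4$, we have $|\kappa_r|\le e^{-r/64}$ and $\kappa_q\ge-(32q/N)^{q/3}$. Both errors are exponentially small in $r$, and $r/N$ is bounded below, so together they are at most $(r/N)^{c_0r}$ for small $c_0$. This proves (3.8).

## Appendix B: Bounded degree of locality

Here we prove (2.2) for $4\le p<p_0$. Let $N$ be large. Fix a replica $a$, and apply (3.5) with $q=p$ to the pairs $\{a,b\}$ of opposite orientation. Then $\vartheta=1$ and $\delta=O(N^{-3/2})$. The conditional probability that $j\ge3$ is $\beta=O(1/N)$. We claim that

$$g(s)\le(1-1/N)\,\kappa_p(s)+O(N^{-1-1/p})\qquad\text{for }|s|\le1-2/N. \tag{B.1}$$

Use (A.1) with $r=2p$. For $|s|\le\tau$, both $g$ and $\kappa_p$ are $O(N^{-4/3})$, which suffices. For $|s|\ge\tau$ we have $\kappa_p\ge s^{2p}$, and

$$g\le(1-\beta)s^2\kappa_p+\beta s^2=s^2\kappa_p+\beta s^2(1-\kappa_p).$$

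If $\kappa_p\ge2p\beta$, then $1-\kappa_p\le p(1-s^2)$ gives

$$g\le\tfrac12(1+s^2)\kappa_p\le(1-1/N)\kappa_p .$$

Otherwise $s^{2p}<2p\beta$, so $\beta s^2=O(N^{-1-1/p})$. This proves (B.1).

By (3.3), (3.5) and (B.1), the opposite-orientation terms satisfy $\alpha\le1-1/N+O(n^2N^{-1-1/p})$. By (A.1), each equal-orientation term in (3.2) is at least $-O(N^{-4/3})$. Therefore $L_p\ge n/2N$ for $n\le N^{1/(3p)}$, once $N$ exceeds an absolute constant. This range contains $n\le K^c$ for small $c$.

For the finitely many remaining values of $N$, decrease $c$ so that $K^c<2$. Only $n=1$ is then left, and there $L_p=1$.
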